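# A short proof of the Nguyen–Yin ergodic theorem for diffusions with past-dependent switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Yin proved that a Foster–Lyapunov condition implies positive recurrence and convergence in total variation for a diffusion with countably many regimes and past-dependent switching rates. We give a short proof under their hypotheses. One Girsanov transformation with bounded drift replaces the parabolic Harnack inequality, the strong maximum principle and the support theorem. A direct contraction argument replaces the ergodic theory of irreducible Markov chains.

## 1. Introduction

### The setting

Fix $r>0$. Let $\mathcal C=C([-r,0];\mathbb R^n)$ with the supremum norm, $\mathbb N=\{1,2,\dots\}$, and $E=\mathcal C\times\mathbb N$. Write $B(\phi,R)$ for the closed ball in $\mathcal C$, $B_R=B(0,R)$, and $E_m=B_m\times\{1,\dots,m\}$. The segment of a path $y$ at time $t$ is $y_t=y(t+\cdot)\in\mathcal C$.

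Consider
$$dX(t)=b(X(t),\alpha(t))\,dt+\sigma(X(t),\alpha(t))\,dW(t),$$
where $W$ is a $d$-dimensional Brownian motion and $\alpha$ jumps from $i$ to $j\ne i$ at rate $q_{ij}(X_t)$. The jumps are driven by a Poisson random measure independent of $W$. Put $q_i=\sum_{j\ne i}q_{ij}$ and $Z_t=(X_t,\alpha(t))$, and let $P_t$ be the transition kernel of $Z$. We assume throughout:

* For each $i$, the coefficients $b(\cdot,i),\sigma(\cdot,i)$ are locally Lipschitz, and the diffusion with $\alpha$ frozen at $i$ does not explode.
* Each $q_{ij}$ is continuous, and each $q_i$ is bounded on bounded sets.
* $Z$ is a nonexplosive, right-continuous strong Markov process.

Either of the standing Assumptions 2.1 and 2.2 of [1] implies these conditions. The process is constructed in [2, §§3–4].

Call a regime $i$ *elliptic* if $\sigma\sigma^\top(\cdot,i)$ is uniformly positive definite on compact sets. As in [1], we assume that one of the following holds for some $i^*$.

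**(H1)** Every regime is elliptic. For each $i$ there are a chain $i=i_0,\dots,i_k=i^*$ and $\phi_1,\dots,\phi_k\in\mathcal C$ with $q_{i_{l-1}i_l}(\phi_l)>0$ for $1\le l\le k$.

**(H2)** The regime $i^*$ is elliptic. For each $(\phi,i)\in E$ there is such a chain with $\phi_1=\dots=\phi_k=\phi$.

Let $\mathbb F$ be the class of test functionals of [1]: $V$ and its Dupire derivatives $V_t,V_x,V_{xx}$ are continuous and bounded on bounded sets. For $V\in\mathbb F$,
$$\mathcal LV(\phi,i)=V_t+V_xb+\tfrac12\operatorname{tr}(V_{xx}\sigma\sigma^\top)+\sum_{j\ne i}q_{ij}(\phi)\,[V(\phi,j)-V(\phi,i)],$$
where $b,\sigma$ are evaluated at $(\phi(0),i)$. For a signed measure put $\|\mu\|_{TV}=\sup_\Gamma|\mu(\Gamma)|$.

**Theorem** (Nguyen–Yin [1, Theorem 3.3]). *Assume (H1) or (H2). Let $V\in\mathbb F$ and $C_1,C_2,H>0$ satisfy*
$$v_m:=\inf\{V(\phi,i):|\phi(0)|\vee i\ge m\}\to\infty\quad(m\to\infty),\tag{1}$$
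$$\mathcal LV\le-C_1+C_2\mathbf 1_{\{V\le H\}}.\tag{2}$$

*(a) For every nonempty open $D\subset\mathcal C$, every $N\subset\mathbb N$ containing $i^*$, and every $z\in E$,*
$$\mathbb E_z\inf\{t>0:Z_t\in D\times N\}<\infty.$$

*(b) There is a unique invariant probability measure $\pi$, and $\|P_t(z,\cdot)-\pi\|_{TV}\to0$ for every $z\in E$.*

The arXiv text of [1] prints $\{V\ge H\}$ in (2), but its proof uses $\{V\le H\}$. The printed version is false. To see this, let $X$ be a real Brownian motion, let $q_{12}=1$ and $q_{i1}=1$ for $i\ge2$, and let all other rates vanish. Then $V=\phi(0)^2+i$ satisfies $\mathcal LV\le-1+3\cdot\mathbf 1_{\{V\ge1\}}$, yet there is no invariant probability measure.

### Earlier work

The proof in [1] obtains a minorization from the strong maximum principle, the parabolic Harnack inequality and the Stroock–Varadhan support theorem. It makes the minorization uniform using the Feller property of $Z$, a substantial result of [2]. It then verifies irreducibility and aperiodicity of a skeleton chain and applies the Meyn–Tweedie and Tuominen–Tweedie ergodic theorems. For positive recurrence it refers to an argument of Zhu and Yin.

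I know of no other proof at this generality. The subject is also treated in [3, Chapter 11], whose text I have not been able to compare. Xi, Zhai and Zhu [4] use coupling to prove ergodicity uniformly in the initial state, under different hypotheses that include globally bounded rates. Cheng [5] proves minorization and exponential ergodicity for degenerate systems with smoother coefficients and rates that depend only on the present state. Neither result contains the theorem.

### What is new

The contribution is the proof, which makes three simplifications.

1. One auxiliary Lipschitz SDE shows both that open sets of paths are reached and that transition laws overlap (Lemma 1). No PDE theory or support theorem is needed.
2. One backward induction covers (H1) and (H2), without using the Feller property (Lemma 2).
3. Overlap on every sublevel set of $V$ gives convergence directly, because the negative part of $\mu P_t-\pi$ is dominated by $\pi$ (Section 5). No minorization, aperiodicity argument, renewal theorem or ergodic theorem is needed.

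As in [1], the construction of $Z$ and the functional Itô formula [6] are part of the setting. Beyond these we use only basic SDE theory, the theorems of Girsanov and Prokhorov, and the contraction principle. No lemma of [1] is assumed.

Several ideas are borrowed. The vanishing factor in Lemma 1 is a nonsingular form of Wang's coupling by change of measure [7]. Strong linear feedback combined with Girsanov's theorem appears in [8]. The moves in Lemma 2, a quick jump and a wait of length $r$, come from [1]. Overlap in place of minorization is the local Markov–Dobrushin condition; see [9, 10]. The invariant measure is built from Khasminskii's cycles [11].

## 2. Preliminaries

For closed $A\subset E$, put $\tau_A=\inf\{t\ge0:Z_t\in A\}$. Right continuity gives $Z_{\tau_A}\in A$ when $\tau_A<\infty$.

**The first jump.** Under $\mathbb P_{\phi,i}$, let $Y$ be the diffusion frozen at $i$, with initial segment $\phi$ and driven by $W$. Then $X=Y$ up to the first jump time $J$ of $\alpha$. The Poisson measure is independent of $Y$, so
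$$\begin{aligned}\mathbb P_{\phi,i}(J>t\mid Y)&=e^{-\int_0^tq_i(Y_s)\,ds},\\ \mathbb P_{\phi,i}(J\le t,\ \alpha(J)=j\mid Y)&=\int_0^tq_{ij}(Y_s)\,e^{-\int_0^sq_i(Y_u)\,du}\,ds.\end{aligned}\tag{3}$$

**Waiting.** Fix $i,R,t$. The path $Y|_{[0,t]}$ depends on $\phi$ only through $\phi(0)\in\mathbb R^n$. This dependence is continuous in probability, by localization and Gronwall's inequality. The laws of these paths for $\phi\in B_R$ therefore form a weakly compact, hence tight, family. So there is a compact $K\subset C([0,t];\mathbb R^n)$ with
$$\inf_{\phi\in B_R}\mathbb P_{\phi,i}(Y|_{[0,t]}\in K)\ge\tfrac12,\qquad \inf_{\phi\in B_R}\mathbb P_{\phi,i}(J>t,\ X|_{[0,t]}\in K)>0.\tag{4}$$
The second bound follows from the first and (3), since $q_i$ is bounded on bounded sets.

**Dynkin's inequality.** Let $\Lambda=\{V\le H\}$, a closed set, and let $\theta_m=\inf\{t\ge0:|X(t)|\vee\alpha(t)\ge m\}$. Before $\theta_m$, the process stays in a bounded set. On that set $V_x\sigma$ is bounded. So is $\sum_jq_{ij}(\phi)|V(\phi,j)-V(\phi,i)|$: the negative terms are controlled by (1) and local boundedness, and the signed sum is bounded above by (2). Thus the stopped martingale terms in the functional Itô formula have mean zero, and
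$$\mathbb E_zV(Z_\tau)+C_1\mathbb E_z\tau\le V(z)+C_2\,\mathbb E_z\int_0^\tau\mathbf 1_\Lambda(Z_s)\,ds\tag{5}$$
for every bounded stopping time $\tau\le\theta_m$.

The theorem does not assume that $V$ is bounded below, but this is automatic. Choose $m$ with $v_m\ge0$ and take $\tau=r\wedge\theta_m$. Either $V(Z_\tau)\ge0$ or $Z_\tau\in E_m$, so (5) gives $V(z)\ge-\sup_{E_m}|V|-C_2r$.

Adding a constant to $V$ and $H$, we assume from now on that $V\ge0$. Since $\theta_m\to\infty$, Fatou's lemma extends (5) to all bounded stopping times.

## 3. One change of measure

**Lemma 1.** *Let $i$ be elliptic, $R>0$, $D\subset\mathcal C$ nonempty and open, and $T_0=r+1$. There are $c>0$ and a probability measure $\nu$ on $\mathcal C$ with $\nu(D)\ge\frac12$ such that*
$$P_{T_0}\big((\phi,i),\Gamma\times\{i\}\big)\ge c$$
*for every $\phi\in B_R$ and every Borel set $\Gamma\subset\mathcal C$ with $\nu(\Gamma)\ge\frac12$.*

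*Proof.* Omit $i$ from the coefficients and put $x=\phi(0)$. We construct a process that starts at $x$ and whose final segment does not depend on $x$. We then correct its drift by Girsanov's theorem. All constants will be uniform in $|x|\le R$.

*Construction.* Choose $\psi\in C^1([0,T_0];\mathbb R^n)$ and $\eta\in(0,1]$ with $\psi(0)=0$ and $B(\psi_{T_0},\eta)\subset D$. Put $L=\max|\psi|+R+2$. Let $\hat\sigma$ be bounded, globally Lipschitz, and equal to $\sigma$ on $\{|y|\le L\}$. Put $\rho(t)=(1-t)^+$. For $\lambda>0$, solve
$$\begin{aligned}d\xi&=-\lambda\xi\,dt+\hat\sigma(\psi+\xi)\,dW,&\xi(0)&=0,\\ d\zeta&=-\lambda\zeta\,dt+\frac{\hat\sigma\big(\psi+\xi+\rho\cdot(x+\zeta)\big)-\hat\sigma(\psi+\xi)}{\rho}\,dW,&\zeta(0)&=0,\end{aligned}$$
where the quotient is defined to be $0$ for $t\ge1$. The quotient is Lipschitz in $\zeta$ with constant $\operatorname{Lip}(\hat\sigma)$, and its norm is at most $\operatorname{Lip}(\hat\sigma)|x+\zeta|$. So there is no singularity at $t=1$, and the two equations can be solved in turn.

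Set $U=\psi+\xi+\rho\cdot(x+\zeta)$. Then $U(0)=x$, and the product rule gives
$$dU=\beta\,dt+\hat\sigma(U)\,dW,\qquad \beta=\psi'-\lambda\xi+\rho'\cdot(x+\zeta)-\lambda\rho\zeta.$$
Since $\rho=0$ on $[1,T_0]$, the segment $U_{T_0}=(\psi+\xi)_{T_0}$ does not depend on $x$. Let $\nu$ be its law.

*Choice of $\lambda$.* Put $w=(\xi,\zeta)$ and $\tau=\inf\{t:|w(t)|\ge\eta\}$. Before $\tau$, the squared Hilbert–Schmidt norm of the diffusion coefficient of $w$ is at most a constant $\kappa$ independent of $\lambda$. By Itô's formula, the drift of $|w|^4$ is then at most
$$-4\lambda|w|^4+6\kappa|w|^2\le\frac{9\kappa^2}{4\lambda}.$$
Hence $\eta^4\,\mathbb P(\tau\le T_0)\le9\kappa^2T_0/(4\lambda)$. Fix $\lambda$ so large that $\mathbb P(\tau\le T_0)\le\frac14$. On $\{\tau>T_0\}$ we have $U_{T_0}\in D$, so $\nu(D)\ge\frac34$.

*Correction of the drift.* Up to $\tau\wedge T_0$, we have $|U|\le L$ and $\beta$ is bounded. By ellipticity,
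$$u=\mathbf 1_{\{t<\tau\}}\,\sigma(U)^\top\big(\sigma\sigma^\top(U)\big)^{-1}(\beta-b(U))$$
is bounded on $[0,T_0]$ by a constant $a$. Define
$$M=\exp\Big(-\int_0^{T_0}u\cdot dW-\tfrac12\int_0^{T_0}|u|^2dt\Big),\qquad d\mathbb Q=M\,d\mathbb P.$$
Then $\mathbb E[M^{-1}]\le e^{a^2T_0}$. Under $\mathbb Q$, the process $\widetilde W=W+\int_0^\cdot u\,dt$ is a Brownian motion, and $dU=b(U)\,dt+\sigma(U)\,d\widetilde W$ up to $\tau\wedge T_0$. By pathwise uniqueness, $U$ agrees up to that time with the frozen diffusion driven by $\widetilde W$.

Suppose $\nu(\Gamma)\ge\frac12$. The event $F=\{\tau>T_0,\ U_{T_0}\in\Gamma\}$ has $\mathbb P(F)\ge\frac14$. By the Cauchy–Schwarz inequality,
$$\mathbb P_{\phi,i}\Big(Y_{T_0}\in\Gamma,\ \max_{[0,T_0]}|Y|\le L\Big)\ge\mathbb Q(F)\ge\frac{\mathbb P(F)^2}{\mathbb E[M^{-1}]}\ge\frac{e^{-a^2T_0}}{16}.$$
By (3), the lemma holds with $c=\frac1{16}\exp\big(-T_0(a^2+\sup_{B_L}q_i)\big)$. ∎

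## 4. Reaching the regime $i^*$

**Lemma 2.** *For every $R>0$ there are $t,R'>0$ such that*
$$\inf_{V(z)\le R}P_t\big(z,B_{R'}\times\{i^*\}\big)>0.$$

*Proof.* For closed sets $A,A'\subset E$, write $A\to A'$ if $\inf_{z\in A}\mathbb P_z(\tau_{A'}\le t)>0$ for some $t$. This relation is transitive by the strong Markov property. It is also preserved by finite unions on the left.

Put $G=B_1\times\{i^*\}$. Call a point *good* if it has a closed neighbourhood $A$ with $A\to G$.

*Step 1: every point is good.* The point $(0,i^*)$ is good, and goodness spreads in two ways.

(i) *If $i$ is elliptic and one point of $\mathcal C\times\{i\}$ is good, then all are.* Let $A\to G$ be a neighbourhood of the good point. Lemma 1, with $D\times\{i\}\subset A$ and $\Gamma=D$, gives $B_m\times\{i\}\to A$ for every $m$.

(ii) *If $q_{ij}(\phi)>0$ and $(\phi,j)$ is good, then $(\phi,i)$ is good.* Choose $\eta,c,\bar q>0$ such that $B(\phi,3\eta)\times\{j\}\to G$ and $c\le q_{ij}\le q_i\le\bar q$ on $B(\phi,3\eta)$. Compact sets of paths are equicontinuous. So by (4), for small $t>0$,
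$$\mathbb P_{\phi',i}\Big(\max_{0\le s\le t}|Y(s)-Y(0)|\le\eta\Big)\ge\tfrac12\qquad\text{for all }\phi'\in B(\phi,\eta).$$
Take $t$ also so small that $\phi$ oscillates by at most $\eta$ on intervals of length $t$. On the displayed event, the triangle inequality gives $Y_s\in B(\phi,3\eta)$ for all $s\le t$. By (3), $Z$ enters $B(\phi,3\eta)\times\{j\}$ by time $t$ with probability at least $\frac12cte^{-\bar qt}$. Thus $B(\phi,\eta)\times\{i\}\to G$.

By (i), all of $\mathcal C\times\{i^*\}$ is good. Now go backwards along the chain in the hypothesis. Under (H1), use (ii) and (i) alternately. Under (H2), use only (ii). In both cases every point is good.

*Step 2: $E_m\to G$ for every $m$.* By (4) with $t=r$, for each $i$ there is a compact $K\subset\mathcal C$ with $B_m\times\{i\}\to K\times\{i\}$. Step 1 and a finite cover give $K\times\{i\}\to G$. Take the union over $i\le m$.

*Step 3: $\{V\le R\}\to E_m$ for large $m$.* If $V(z)\le R$, then (5) with $\tau=r\wedge\theta_m$ gives
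$$v_m\,\mathbb P_z(\theta_m\le r)\le R+C_2r.$$
By (1), this probability is at most $\frac12$ for large $m$. On the complementary event, $Z_r\in E_m$.

*Step 4: a fixed time.* By Steps 2 and 3, there is $t>0$ with $\inf_{V(z)\le R}\mathbb P_z(\tau_G\le t)>0$. By (4), there is $R'$ such that $Z$, started anywhere in $G$, stays in $B_{R'}\times\{i^*\}$ throughout $[0,t]$ with probability bounded away from zero. Apply the strong Markov property at $\tau_G$. ∎

**Corollary 3.** *For every $R>0$ and every nonempty open $D\subset\mathcal C$, there are $T,\varepsilon>0$ such that*
$$P_T(z,D\times\{i^*\})\ge\varepsilon,\tag{6}$$
$$\|\mu P_T-\mu'P_T\|_{TV}\le(1-\varepsilon)\|\mu-\mu'\|_{TV}\tag{7}$$
*for all $z\in\{V\le R\}$ and all probability measures $\mu,\mu'$ on $\{V\le R\}$.*

*Proof.* Apply Lemma 2, and then Lemma 1 in regime $i^*$ with radius $R'$. With $T=t+T_0$, we obtain $\varepsilon>0$ such that $P_T(z,\Gamma\times\{i^*\})\ge\varepsilon$ whenever $V(z)\le R$ and $\nu(\Gamma)\ge\frac12$. Taking $\Gamma=D$ gives (6).

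For any Borel set $A\subset E$, either $A$ or its complement has $\nu\otimes\delta_{i^*}$-measure at least $\frac12$. So the values of $P_T(\cdot,A)$ on $\{V\le R\}$ all lie in $[\varepsilon,1]$ or all lie in $[0,1-\varepsilon]$. Integrating against $\mu-\mu'$ gives (7). ∎

## 5. Proof of the theorem

Put $\gamma=C_1/C_2$. Taking $\tau=t\wedge\tau_\Lambda$ and $\tau=t$ in (5) gives
$$\mathbb E_z\tau_\Lambda\le\frac{V(z)}{C_1},\qquad P_tV\le V+C_2t,\qquad \liminf_{t\to\infty}\frac1t\int_0^tP_s(z,\Lambda)\,ds\ge\gamma.\tag{8}$$
In particular, $\Lambda\ne\emptyset$ and $\gamma\le1$.

**Positive recurrence.** Take $T,\varepsilon$ from Corollary 3 with $R=H$. Define
$$S_0=\tau_\Lambda,\qquad S_{k+1}=\inf\{t\ge S_k+T:Z_t\in\Lambda\}.$$
By (8) and the strong Markov property,
$$\mathbb E_z[S_{k+1}-S_k\mid\mathcal F_{S_k}]\le\ell:=T+\frac{H+C_2T}{C_1}.$$
Let $k^*$ be the first $k\ge0$ with $Z_{S_k+T}\in D\times\{i^*\}$. The event $\{k^*\ge k\}$ belongs to $\mathcal F_{S_k}$, and by (6) it has probability at most $(1-\varepsilon)^k$. The hitting time in (a) is at most $S_{k^*+1}$, and
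$$\mathbb E_zS_{k^*+1}\le\mathbb E_zS_0+\ell\sum_{k\ge0}(1-\varepsilon)^k\le\frac{V(z)}{C_1}+\frac\ell\varepsilon.$$
This proves (a).

**Existence of $\pi$.** For $z\in\Lambda$ we have $S_0=0$. The kernel $\mathbb P_z(Z_{S_1}\in\cdot)$ on $\Lambda$ is therefore $P_T$ followed by the hitting kernel of $\Lambda$. By (7), it is a strict contraction on the probability measures on $\Lambda$, which form a complete space in total variation. Let $\chi$ be its fixed point. Since $T\le\mathbb E_\chi S_1\le\ell$, the formula
$$\pi(f)=\frac1{\mathbb E_\chi S_1}\,\mathbb E_\chi\int_0^{S_1}f(Z_s)\,ds$$
defines a probability measure. For bounded measurable $f$, the Markov property gives $\mathbb E_\chi\int_0^{S_1}P_tf(Z_s)\,ds=\mathbb E_\chi\int_t^{S_1+t}f(Z_s)\,ds$. Hence
$$\mathbb E_\chi S_1\cdot\big(\pi(P_tf)-\pi(f)\big)=\mathbb E_\chi\int_{S_1}^{S_1+t}f(Z_s)\,ds-\mathbb E_\chi\int_0^tf(Z_s)\,ds.$$
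The right side vanishes because $Z_{S_1}$ and $Z_0$ both have law $\chi$. So $\pi$ is invariant.

**Convergence and uniqueness.** Let $\mu$ be any probability measure on $E$. The distance $\delta(t)=\|\mu P_t-\pi\|_{TV}$ decreases to a limit $\delta$. Suppose that $\delta>0$. Choose $R\ge H$ with $\pi(V>R)\le\delta/2$, and now take $T,\varepsilon$ from Corollary 3 for this $R$. Put $c=\gamma\delta/2$.

Fix $t$ and write the Jordan decomposition $\mu P_t-\pi=\mu_+-\mu_-$. Both parts have mass $\delta(t)\ge\delta$. By (8) and Fatou's lemma, there is $s$ with
$$\mu_+P_s(V\le R)\ge\mu_+P_s(\Lambda)\ge c.$$
Since $\mu_-\le\pi$, we have $\mu_-P_s\le\pi$. So for the same $s$,
$$\mu_-P_s(V\le R)\ge\delta-\pi(V>R)\ge c.$$
Thus each of $\mu_\pm P_s$ is the sum of a measure of mass $c$ on $\{V\le R\}$ and a nonnegative remainder of mass $\delta(t)-c$. Applying (7) to the two measures of mass $c$ gives
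$$\delta\le\delta(t+s+T)\le(1-\varepsilon)c+\delta(t)-c=\delta(t)-\varepsilon c.$$
Neither $\varepsilon$ nor $c$ depends on $t$, so letting $t\to\infty$ gives a contradiction. Hence $\delta=0$.

Taking $\mu$ to be a point mass gives the convergence in (b). Taking $\mu$ invariant gives uniqueness. ∎

## 6. The companion results

The other three theorems of [1, §3] follow from the same estimates. We do not consider the Dirichlet problems for past-independent switching in [1, §4].

**Recurrence passes from bounded sets to open sets** [1, Theorem 3.1]. Suppose that $Z$ hits some fixed $E_m$ almost surely from every state. Omitting Step 3 of Lemma 2 gives (6) on $E_m$, with no Lyapunov function. The repeated trials of Section 5, with $E_m$ in place of $\Lambda$, show that $Z$ hits $D\times\{i^*\}$ almost surely.

**Recurrence when $C_1=0$** [1, Theorem 3.2]. Sections 2–4 do not use $C_1>0$. By (1), there is a nonempty open set on which $V(\cdot,i^*)>R$. Applying (6) to it shows that $Z$ leaves $\{V\le R\}$ almost surely. By (5), it does so before $\tau_\Lambda$ with probability at most $V(z)/R$. Letting $R\to\infty$ gives $\tau_\Lambda<\infty$ almost surely, and the repeated trials apply again.

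**Exponential convergence** [1, Theorem 3.4]. Suppose that (1) holds and $\mathcal LV\le-C_1V+C_2$. The argument of Section 2, applied to $e^{C_1t}V(Z_t)$, shows that $V$ is bounded below. After shifting $V$ and adjusting $C_2$, it gives $V\ge0$ and $P_tV\le e^{-C_1t}V+C_2/C_1$. Condition (2) holds with new constants, so (7) holds on every sublevel set. Harris' theorem, in the form [12, Theorem 2.11], states that this bound on $P_tV$ and this overlap property together imply exponential convergence in total variation. It is used only for this last consequence.

## References

1. D. H. Nguyen and G. Yin, *Recurrence and ergodicity of switching diffusions with past-dependent switching having a countable state space*, Potential Anal. 48 (2018), 405–435. Numbering follows arXiv:1706.08352.
2. D. H. Nguyen and G. Yin, *Modeling and analysis of switching diffusion systems: past-dependent switching with a countable state space*, SIAM J. Control Optim. 54 (2016), 2450–2477.
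3. D. H. Nguyen, G. Yin and C. Zhu, *Hybrid Switching Diffusions: Properties and Applications*, 2nd ed., Springer, 2025.
4. F. Xi, Y. Zhai and C. Zhu, *Switching diffusion systems with past-dependent switching and countable state space: successful couplings and strong ergodicity*, arXiv:2508.04997.
5. Y. Cheng, *Minorization and exponential ergodicity for degenerate diffusions with countable switching*, arXiv:2610.27680.
6. R. Cont and D.-A. Fournié, *Change of variable formulas for non-anticipative functionals on path space*, J. Funct. Anal. 259 (2010), 1043–1072.
7. F.-Y. Wang, *Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds*, Ann. Probab. 39 (2011); arXiv:0911.1644.
8. M. Hairer, J. C. Mattingly and M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011); arXiv:0902.4495.
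9. A. Veretennikov, *Note on local mixing techniques for stochastic differential equations*, arXiv:2010.09833.
10. J. A. Cañizo and S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, arXiv:2110.09650.
11. R. Z. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed., Springer, 2012.
12. B. Cloez and M. Hairer, *Exponential ergodicity for Markov processes with random switching*, Bernoulli 21 (2015); arXiv:1303.6999.
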